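\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}

\title{A Bertini lemma with nilpotents\\ and M\'egy's variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
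\noindent M\'egy proved that the vanishing cohomology of a generic family of hyperplane sections of an odd-dimensional projective manifold, with at most six parameters, extends as a variation of Hodge structure to a smooth finite cover of the base. We give a short proof. Bertini's theorem, applied to maps from finite schemes into the singular loci, shows in one step that the singularities are simple and that the family deforms them versally. The argument needs less positivity, and it gives an explicit cover that does not depend on the coefficients.

\medskip
\noindent{\footnotesize Keywords: variations of Hodge structure, simple singularities, Bertini theorems.\\
Mathematics Subject Classification: 14D07, 14D05, 14B07.}
\end{abstract}

\section{Introduction}

A family of hyperplane sections carries a variation of Hodge structure (VHS) away from its singular members. When those members are mild enough, a ramified covering turns it into a VHS on a projective manifold. This note gives a simpler proof of the theorem of M\'egy \cite{Megy} that does this over bases of dimension up to six.

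\begin{para}\label{setup}
Let $X$ be a connected complex projective manifold of odd dimension $n+1\geq 3$, and let $L=\OO_X(1)$ be very ample. Put $S=H^0(X,L)$ and let $\P^\vee$ be the space of lines in $S$. A point $s=[f]$ of $\P^\vee$ defines a hyperplane section $X_s=X_f$. Write $\pi:\mathfrak X\to\P^\vee$ for the family of these sections, $a:\mathfrak X\to X$ for the other projection, and $U\subset\P^\vee$ for the set over which $\pi$ is smooth. A polarizable rational VHS $\W$ on $X$ gives rise to a polarizable VHS on $U$, the vanishing cohomology
\[
\V=\Coker\bigl(\underline{H^n(X,\W)}_U\to (R^n\pi_*a^*\W)_{|U}\bigr).
\]
\end{para}

Carlson and Toledo \cite{CT} and Simpson \cite{Simpson} extended $\V$ to a finite cover of a generic plane in $\P^\vee$. M\'egy treated generic subspaces of dimension $3\leq m\leq 6$, assuming that $L$ is $m$-jet ample \cite[Th\'eor\`emes 1.2 and 4.3]{Megy}. The following statement contains his, because $m$-jet ample implies $m$-very ample (\ref{ample}).

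\begin{theorem}\label{main}
Let $1\leq m\leq 6$ and suppose that $L$ is $m$-very ample. Let $\P^m\subset\P^\vee$ be a generic linear subspace and $U_m=U\cap\P^m$. There are a finite \'etale Galois covering $p:\widetilde{U_m}\to U_m$ and a smooth projective compactification $i:\widetilde{U_m}\hookrightarrow Y$, finite over $\P^m$, such that for every $\W$ as in \ref{setup} the sheaf $\V_Y=i_*p^*\V$ is a local system underlying a polarized VHS on $Y$ that extends $p^*\V$.
\end{theorem}

The proof in \cite{Megy} begins by stratifying the dual variety. It bounds separately the codimensions of the non-isolated, the non-simple and the remaining equisingular strata, and controls the number of strata by a multiplicity formula. It then proves versality on $\P^\vee$ and passes to $\P^m$. Finally it computes the local fundamental groups, finds the local monodromy by Picard--Lefschetz theory with polarized coefficients, and applies Selberg's lemma. The only later treatment we know, by Eyssidieux and M\'egy \cite[\S1.1]{EM}, recasts the construction with stacks and relies on \cite{Megy} for smoothness and for the codimension bound.

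We never estimate the codimension of a class of singularities. We fix a finite scheme $A$ and let a map from $A$ to the singular scheme of $X_f$ vary together with $f$. The chain rule and Bertini's theorem show that a generic $\P^m$ has the same restriction to $A$ as the complete linear system. So the image of $A$ has length at most $m$. On the other hand, a countable list of schemes $A$ detects length at least $7$ in any singularity that is not simple, isolated or not. Simplicity of the singularities and versality over $\P^m$ follow together. The local monodromy then comes from one exact sequence, and $p$ is the covering given by integral cohomology modulo $3$. The classical facts that we quote on simple singularities and period maps are also used in \cite{Megy}; no result proved in that paper is used here.

Several ideas have earlier sources. For $A$ a reduced point, our tangent computation is the usual proof of projective biduality. Its analogue for equisingular strata is in \cite[\S3]{Megy}, and related transversality arguments underlie the work of Mather \cite{Mather} and of Beheshti and Eisenbud \cite{BE} on generic projections. Kool, Shende and Thomas \cite[Proposition 2.1]{KST} use $m$-very ampleness in the same way as we do, for curves on a surface. The local model $\hh/W$ for $Y\to\P^m$ is M\'egy's, and rigidifying by a level structure is a standard device of Minkowski and Serre.

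Section \ref{s2} states the results we quote. Section \ref{s3} describes the singular members of a generic linear system, and Section \ref{s4} proves the theorem.

\section{Notation and background}\label{s2}

\begin{para}\label{ample}
The bundle $L$ is \emph{$m$-very ample} if $S\to H^0(Z,L)$ is onto for every finite subscheme $Z\subset X$ of length at most $m+1$. It is \emph{$m$-jet ample} if this holds when the ideal of $Z$ is a product $\prod\mm_{x_k}^{m_k}$, with distinct points $x_k$ and $\sum m_k=m+1$. The second condition implies the first, since an ideal of colength $m_k$ in $\OO_{X,x_k}$ contains $\mm_{x_k}^{m_k}$. The word \emph{generic} refers to a nonempty Zariski open subset of the Grassmannian.
\end{para}

\begin{para}\label{versal}
The \emph{singular scheme} $\Sigma_f\subset X$ is defined locally by $f$ and its first partial derivatives. Its local rings are the Tjurina algebras of the singular points of $X_f$. An isolated singularity has a miniversal deformation with smooth base $(T,0)$, whose tangent space is the Tjurina algebra. A deformation $f+\sum t_jf_j$ is induced from it by a map to $T$ whose differential sends $\partial/\partial t_j$ to the class of $f_j$ \cite[\S II.1]{GLS}.
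\end{para}

\begin{para}\label{ADE}
By the splitting lemma, an isolated hypersurface singularity has an equation $h(x_1,\dots,x_e)+\sum z_j^2$ with $h\in\mm^3$. Its Tjurina algebra is that of $h$. By Arnold's classification (\cite{Arnold}, \cite[\S I.2.4]{GLS}), it is \emph{simple}, that is, of type $A$, $D$ or $E$, except in the following cases:
\begin{itemize}
\item[(a)] $e\geq3$;
\item[(b)] $e=2$ and $h\in\mm^4$;
\item[(c)] $e=2$ and, in suitable coordinates, $h$ has cubic part $x^3$ and lies in $(x,y^2)^3$.
\end{itemize}
The normal forms of the simple singularities have integer coefficients.
\end{para}

\begin{para}\label{Weyl}
Consider a simple singularity of even dimension $n$, with Milnor fibre $F$. Let $W$ be the Weyl group of the same type and $\hh$ its complex reflection representation. We use two classical facts (\cite[\S3]{AGV}, \cite{Looijenga}).
\begin{itemize}
\item[(i)] The intersection form of $F$ is definite. In particular $H^n_c(F,\Q)\to H^n(F,\Q)$ is bijective.
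\item[(ii)] There is an isomorphism $(T,0)\simeq(\hh/W,0)$ taking the discriminant to the image of the reflecting hyperplanes. Off the discriminant, $\hh\to\hh/W$ is the covering defined by the kernel of the monodromy on $H^n(F,\Q)$.
\end{itemize}
\end{para}

\begin{para}\label{Griffiths}
Let $\Omega$ be a ball in $\C^m$ and $\Omega^\circ$ the complement in $\Omega$ of finitely many hyperplanes. By Griffiths' removable singularity theorem \cite[\S9]{Griffiths}, \emph{a polarized VHS on $\Omega^\circ$ with trivial monodromy extends uniquely to $\Omega$.}

This is often stated only for a punctured disc \cite[Corollary 4.11]{Schmid}, so we recall why that case suffices. The complex line through two points of $\Omega^\circ$ cuts out a disc in $\Omega$, and the period map extends over the finitely many punctures of this disc. The extension decreases distances from the Poincar\'e metric to an invariant metric on the period domain \cite[\S3]{Schmid}. Hence the period map is Lipschitz near each point of $\Omega$. The period domain is complete, so the map extends continuously. The extension is holomorphic by Riemann's theorem and horizontal by continuity.
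\end{para}

\section{Singularities in a generic linear system}\label{s3}

We write $\P^m=\P(\Lambda)$, where $\Lambda\subset S$ has dimension $m+1$.

\begin{lemma}\label{Bertini}
Fix a finite $\C$-scheme $A$, and let $\Lambda$ be generic. For every nonzero $f\in\Lambda$ and every morphism $\iota:A\to\Sigma_f$, the spaces $\Lambda$ and $S$ have the same image in $H^0(A,\iota^*L)$.
\end{lemma}

\begin{proof}
The pairs $([f],\iota)$ such that $\iota$ factors through $\Sigma_f$ form a closed subset of the scheme $\P^\vee\times\Hom(A,X)$, which is of finite type. Partition this subset into finitely many smooth locally closed varieties $I_\nu$. By the Bertini--Kleiman theorem \cite{Kleiman}, a generic $\P(\Lambda)$ is transverse to each projection $I_\nu\to\P^\vee$.

Let $([f_t],\iota_t)$ be a holomorphic arc in $I_\nu$ through $([f],\iota)$. Near the image of each point of $A$, choose coordinates $x_j$ and trivialize $L$. Differentiating the identity $\iota_t^*f_t=0$ at $t=0$ gives
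\[
\iota^*\dot f+\sum_j\iota^*\Bigl(\frac{\partial f}{\partial x_j}\Bigr)\,\frac{d}{dt}\Big|_{t=0}\iota_t^*x_j=0 .
\]
The sum vanishes because $\iota$ factors through $\Sigma_f$. Thus $\iota^*\dot f=0$, and the image of the tangent space of $I_\nu$ in $T_{[f]}\P^\vee=S/\C f$ lies in $(\Ker\iota^*)/\C f$. Transversality now gives $\Lambda+\Ker\iota^*=S$.
\end{proof}

We will apply the lemma to countably many schemes at once. Say that a finite scheme is \emph{defined over $\Q$} if it is abstractly isomorphic to $\Spec(R\otimes_\Q\C)$ for a finite-dimensional $\Q$-algebra $R$. There are countably many such schemes up to isomorphism. Call a subscheme of $X$ \emph{admissible} if it is the scheme-theoretic union of finitely many finite subschemes defined over $\Q$.

\begin{lemma}\label{seven}
Let $f\in S$ be nonzero. If all singularities of $X_f$ are simple, then $\Sigma_f$ is admissible. Otherwise $\Sigma_f$ contains an admissible subscheme of length at least $7$.
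\end{lemma}

\begin{proof}
The first assertion follows from the normal forms. If $\Sigma_f$ is infinite, take seven of its points. There remain the three cases of \ref{ADE}.

In case (a) put $d=2$, and in case (b) put $d=3$, so that $h\in\mm^{d+1}$. Modulo $\mm^{d+1}$, the Tjurina ideal of $h$ is a space $K$ of forms of degree $d$, spanned by the $e$ partial derivatives. The ideal $K+\mm^{d+1}$ therefore has colength at least $\binom{e+d}{d}-e\geq7$. It is an intersection of finitely many ideals $P+\mm^{d+1}$, where $P$ is a hyperplane in the space of forms of degree $d$. Each $P$ is given by a form of degree $d$ in the dual variables, which is a quadratic form or a binary cubic. A linear change of variables, depending on $P$, turns it into a sum of squares or into one of $u^3$, $u^2v$, $uv(u+v)$. So each $P+\mm^{d+1}$ is the ideal of a scheme defined over $\Q$.

In case (c), a substitution $x\mapsto x+cy^2$ removes the term in $x^2y^2$, leaving $h\in(x^3,x^2y^3,xy^4,y^6)$. Then $h$ and its two partial derivatives lie in the monomial ideal $(x^2,xy^3,y^4)$, which has colength $7$.
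\end{proof}

\begin{proposition}\label{generic}
Let $m\leq6$, let $L$ be $m$-very ample, and let $\Lambda$ be generic. For every nonzero $f\in\Lambda$, all singularities of $X_f$ are simple, and
\begin{equation}\tag{$*$}
\Sigma_f\ \text{is finite and}\ \Lambda\to H^0(\Sigma_f,L)\ \text{is onto.}
\end{equation}
\end{proposition}

\begin{proof}
As $\C$ is uncountable, we can choose a $\Lambda$ that satisfies Lemma \ref{Bertini} for all $A$ defined over $\Q$. Let $f\in\Lambda$ be nonzero, and let $Z=\bigcup A_k$ be an admissible subscheme of $\Sigma_f$. The scheme $A=\coprod A_k$ is defined over $\Q$, and $H^0(Z,L)$ injects into $H^0(A,L)$. Hence $\Lambda$ and $S$ have the same image in $H^0(Z,L)$. This image has dimension at most $m$, because $f$ maps to zero. By $m$-very ampleness, $Z$ has no subscheme of length $m+1$. So $Z$ has length at most $m\leq 6$, and the image is all of $H^0(Z,L)$. Lemma \ref{seven} now shows that the singularities of $X_f$ are simple and that we may take $Z=\Sigma_f$. This proves $(*)$ for our $\Lambda$ and all $f$.

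Condition $(*)$ is Zariski open on the variety of pairs $[f]\in\P(\Lambda)$, by semicontinuity of fibre dimension and Nakayama's lemma. That variety is proper over the Grassmannian, so $(*)$ holds for generic $\Lambda$ and all $f$. Finally, $(*)$ bounds the length of $\Sigma_f$ by $m\leq6$, so the singularities are simple by Lemma \ref{seven}.
\end{proof}

\section{The construction of Carlson, Simpson and M\'egy}\label{s4}

From now on $\P^m=\P(\Lambda)$ is as in Proposition \ref{generic}.

\begin{para}\label{chart}
Let $s=[f]\in\P^m$, and let $x_1,\dots,x_l$ be the singular points of $X_s$. Attach $T_k$, $W_k$ and $\hh_k$ to $x_k$ as in \ref{versal} and \ref{Weyl}. The family of hyperplane sections induces a map $g:(\P^m,s)\to\prod(T_k,0)$ with differential $\Lambda/\C f\to H^0(\Sigma_f,L)$. By $(*)$ it is a submersion, so $(\P^m,s)\simeq\prod(T_k,0)\times(\C^r,0)$ for some $r\geq 0$. By \ref{Weyl}(ii), the point $s$ has arbitrarily small neighbourhoods
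\[
B=\Omega/W,\qquad W=\prod W_k,
\]
where $\Omega$ is a $W$-invariant ball centred at the origin of $\bigoplus\hh_k\oplus\C^r$. A section near $X_s$ is singular exactly when some component of $g$ sends it to the discriminant. Hence $B^\circ:=B\cap U$ equals $\Omega^\circ/W$, where $\Omega^\circ$ is the complement of the reflecting hyperplanes. The map $\Omega^\circ\to B^\circ$ is a connected Galois covering with group $W$.
\end{para}

\begin{proposition}\label{monodromy}
Let $B$ be small and $u\in B^\circ$. For every local system $\W$ of $\Q$-vector spaces on $X$, the subgroup $\pi_1(\Omega^\circ)\subset\pi_1(B^\circ,u)$ acts trivially on $H^n(X_u,\W)$. For $\W=\Q$ it is the whole kernel of the action.
\end{proposition}

\begin{proof}
Let $F_u=\coprod F_{k,u}$ be the part of $X_u$ inside small open Milnor neighbourhoods of the $x_k$, and put $C_u=X_u\setminus F_u$. By Ehresmann's theorem, the compact manifolds with boundary $C_u$ form a trivial bundle over all of $B$. So the monodromy on $H^n(C_u,\W)$ is trivial. Since $\W$ is constant near each $x_k$, we have
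\[
H^n(F_u,\W)=\bigoplus_k H^n(F_{k,u},\Q)\otimes\W_{x_k}.
\]
By \ref{Weyl}(ii), $\pi_1(\Omega^\circ)$ acts trivially on this space, and it is the whole kernel when $\W=\Q$.

Consider the exact sequence
\[
H^n_c(F_u,\W)\xrightarrow{\ \alpha\ }H^n(X_u,\W)\xrightarrow{\ \gamma\ }H^n(C_u,\W)
\]
and the restriction $\beta:H^n(X_u,\W)\to H^n(F_u,\W)$. By \ref{Weyl}(i), $\beta\alpha$ is bijective. Hence $\beta$ is onto and $(\beta,\gamma)$ is injective. Both maps commute with monodromy, so the actions on $H^n(X_u,\W)$ and $H^n(F_u,\W)$ have the same kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the covering.} Fix $u\in U_m$ and let $H=H^n(X_u,\Z)/\text{torsion}$. Let $p:\widetilde{U_m}\to U_m$ be the finite Galois covering defined by the kernel of
\[
\pi_1(U_m,u)\to\GL(H/3H).
\]
It is algebraic by the Riemann existence theorem \cite[XII, 5.1]{SGA1}. Let $Y$ be the normalization of $\P^m$ in the function field of $\widetilde{U_m}$. It is projective and finite over $\P^m$, and $\widetilde{U_m}$ is the inverse image of $U_m$ in $Y$.

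\smallskip
\emph{Step 2: smoothness.} Let $B=\Omega/W$ be as in \ref{chart}, and move the base point into $B^\circ$. By Proposition \ref{monodromy}, the action of $\pi_1(B^\circ)$ on $H$ has kernel $\pi_1(\Omega^\circ)$ and finite image $W$. Minkowski's lemma \cite{Minkowski} says that a finite subgroup of $\GL(H)$ injects into $\GL(H/3H)$. So the action on $H/3H$ has the same kernel, and $p^{-1}(B^\circ)$ is a disjoint union of copies of $\Omega^\circ$. A finite normal covering of $B$ is determined by its restriction to $B^\circ$ \cite[XII, 5.4]{SGA1}. Therefore the part of $Y$ over $B$ is a disjoint union of copies of the ball $\Omega$, and $Y$ is smooth.

\smallskip
\emph{Step 3: the variation.} The local system $\V$ is a quotient of $R^n\pi_*a^*\W$. By Proposition \ref{monodromy}, $p^*\V$ is therefore constant on each copy of $\Omega^\circ$. Since $\Omega^\circ$ meets every connected open subset of $\Omega$ in a nonempty connected set, $i_*p^*\V$ is constant on each copy of $\Omega$. Thus $\V_Y$ is a local system, and the polarization extends to it. The Hodge filtration extends over each $\Omega$ by \ref{Griffiths}, and these extensions glue by uniqueness.
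\end{proof}

\end{document}
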